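# Final states of interacting memristors: exact thresholds and a first-order transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the state reached by a circuit of interacting memristors that decay towards high resistance. For the mean-field circuit of Caravelli and Barucca with random initial memories, only a heuristic estimate was available in this regime. We prove that the final mean memory has a deterministic large-size limit. For every nonzero coupling it jumps to zero at a critical voltage, a transition that the estimate misses. We derive an equation of state with explicit error bounds, exact at large off/on ratio, and we solve the series limit in closed form. For memristors attached to an arbitrary resistive multiport, we show that at large off/on ratio a finite sequence of quadratic programs gives the exact final state for almost all sources. When all binary states are stable, one program suffices, with an error bound independent of the circuit size.

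## 1. Introduction

A memristive circuit held at constant voltage can settle in any of exponentially many binary configurations. To use it as a memory or as an analog optimizer, one needs to know which configuration a given initial condition selects.

Caravelli and Barucca [1] studied this question in a fully connected circuit. They found a Lyapunov functional and obtained the asymptotic state when the memories decay towards low resistance. In the physical case of decay towards high resistance, the interior fixed point is unstable. There they used that fixed point as a watershed for the initial memories, and they reported that this rule deteriorates as the voltage grows.

Later work extended the Lyapunov approach to the network equation of [2]. Ref. [3] gave an approximate functional and a heuristic sign rule for the final state. Refs. [4–6] constructed better functionals, and [5] studied their equilibrium statistical mechanics. As noted in [4], the derivation ignores saturation of the memories, and the functional does not say which minimum is selected. Discontinuous transitions are known in other memristive models, including slowly ramped networks with random thresholds [7] and mean-field models of nanowire networks [8]. We know of no controlled formula for the state selected in the problem of [1].

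Here we obtain such formulas. The main observation is that a memristor saturated at low resistance keeps carrying a large current, and that an exponentially weighted time average accounts for this current exactly.

Several ingredients have precedents. The average is a discounted version of the flux–charge integration used for memristors without decay [3,9]. Diode–resistor networks are known to solve quadratic programs [10], and the recursion we find is an active-set method of Lawson–Hanson type [11]. Singular limits governed by complementarity problems [12] also occur in the training of diagonal linear networks [13,14]. Feedback from particles absorbed at a boundary is studied, with noise, in [15].

Section 2 sets up the equations. Section 3 gives the results, first for the mean-field circuit and then for general networks. Section 4 discusses their scope. The proofs are in the Supplementary Material.

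## 2. The circuit and its mean-field case

Memristor $k$ has memory $w_k\in[0,1]$ and resistance $R_{on}+(R_{off}-R_{on})w_k$. It evolves by
$$\frac{dw_k}{dt}=\alpha w_k-\frac{R_{on}}{\gamma}i_k,\qquad \alpha,\gamma>0,$$
and it halts whenever this motion would take it out of $[0,1]$. We call $w_k=0$ *on* and $w_k=1$ *off*.

We attach $n$ memristors to the ports of a network of resistors and constant sources. The network has open-circuit voltages $S_k$ and a symmetric positive semidefinite resistance matrix $\mathcal R$. We measure time in units of $1/\alpha$ and define
$$j_k=\frac{R_{on}i_k}{\alpha\gamma},\qquad \sigma_k=\frac{R_{on}S_k}{\alpha\gamma(R_{off}-R_{on})},\qquad \epsilon Z=\frac{R_{on}I+\mathcal R}{R_{off}-R_{on}}.$$
The number $\epsilon$ is chosen so that the largest eigenvalue of $Z$ is 1. The smallest eigenvalue is denoted by $z>0$. With $W=\mathrm{diag}(w)$, the circuit obeys
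$$\dot w=w-j+\nu-\mu,\qquad (W+\epsilon Z)j=\sigma. \tag{1}$$
Here $\nu,\mu\ge0$ are the reactions of the boundaries: $\nu_k=0$ unless $w_k=0$, and $\mu_k=0$ unless $w_k=1$. This is a projected dynamical system with a Lipschitz field, so its solutions are unique.

In the circuit of [1], every memristor mesh shares a resistor $R_{ref}$ with a central mesh, which also contains a resistance $nR_{int}$. Eliminating the central current gives $Z=I-\kappa\mathcal J/n$, where $\mathcal J$ is the all-ones matrix and
$$\epsilon=\frac{R_{on}+R_{ref}}{R_{off}-R_{on}},\qquad \kappa=\frac{R_{ref}^2}{(R_{on}+R_{ref})(R_{int}+R_{ref})}<1 .$$
In the notation of [1], $\epsilon=\chi/\xi$ and $\kappa=\rho/\chi$.

For equal sources $\sigma_k=\sigma>0$, the rescaled voltage $v=(\epsilon+w_k)j_k$ is the same in all meshes:
$$v=\sigma+\kappa\epsilon\langle j\rangle=\frac{\sigma}{1-\kappa\left\langle \epsilon/(\epsilon+w)\right\rangle}. \tag{2}$$
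Brackets denote averages over the memristors.

Let the initial memories be independent and uniform on $[0,1]$. The estimate of [1] for the final mean memory is then
$$\psi\approx1-\theta,\qquad \theta^2+\epsilon(1-\kappa)\theta=\sigma. \tag{3}$$
It decreases continuously to zero, and it loses all dependence on the coupling as $\epsilon\to0$. Both features turn out to be incorrect.

## 3. Asymptotic dynamics

For a bounded function of time, write $\bar h=\int_0^\infty 2e^{-2t}h(t)\,dt$. Integrating the time derivatives of $e^{-2t}w_k^2$ and $e^{-2t}w_k$ along (1) gives two exact sum rules:
$$w_k(0)^2=\overline{w_kj_k}+\bar\mu_k, \tag{4}$$
$$2w_k(0)=\bar w_k+\bar j_k-\bar\nu_k+\bar\mu_k. \tag{5}$$
By Kirchhoff's law, $w_kj_k=\sigma_k-\epsilon(Zj)_k$ is linear in the currents. Moreover, $\bar\nu_k$ vanishes for a memristor that never turns on, and $\bar\mu_k$ vanishes for one that never turns off. The sum rules therefore connect the initial memories directly to the final state.

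### 3.1 Homogeneous case: a first-order transition

Consider the mean-field circuit with equal sources and independent uniform initial memories. Let $\psi_n(\sigma)$ be the fraction of memristors that end off. It differs from the final mean memory by at most $1/n$. Put $\sigma_0=(1+\epsilon)(1-\kappa)$.

**Theorem 1.** For every $\epsilon>0$ and $0<\kappa<1$ there are a critical value $\sigma_c>\sigma_0$ and a nonincreasing function $\psi$ with the following properties.

(a) For every positive $\sigma\ne\sigma_c$, $\psi_n(\sigma)\to\psi(\sigma)$ almost surely.

(b) The function $\psi$ is continuous on $(0,\sigma_c]$ and vanishes for $\sigma>\sigma_c$. Its jump is
$$\psi(\sigma_c)=\frac{\sigma_c-\sigma_0}{\kappa}>0. \tag{6}$$

(c) With $g_0=\epsilon\ln(1+1/\epsilon)$ and $g_\infty=\epsilon/(1+\epsilon)$,
$$\lim_{\sigma\to0}\frac{1-\psi(\sigma)}{\sigma}=\frac{1}{\epsilon\kappa(g_0-g_\infty)}\ln\frac{1-\kappa g_\infty}{1-\kappa g_0}. \tag{7}$$

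The jump has a simple origin. Every memristor that turns on raises the voltage (2). Once $v$ exceeds $1+\epsilon$, the off state is unstable for all the remaining memristors at once. Ref. [1] found a first-order transition only when all memristors start off, and Theorem 1 shows that randomizing the initial state does not remove it.

Part (c) shows that the onset at $\sigma=0$ is linear, whereas [1] proposed the exponent $1/2$. The exact slope is strictly smaller than the value $1/[\epsilon(1-\kappa)]$ given by (3).

### 3.2 Equation of state

Write $\theta=1-\psi$. In the large circuit, the memristors that end on are those that start below $\theta$.

**Theorem 2.** (a) For all $\epsilon>0$, $0<\kappa<1$ and $0<\sigma\le\sigma_c$,
$$\sigma=\theta^2+\epsilon\theta-\tfrac23\kappa\theta^3+\kappa\epsilon\,\eta,\qquad -3\le\eta\le1. \tag{8}$$
Let $\theta_*$ be the root in $[0,1]$ of $\theta_*^2-\frac23\kappa\theta_*^3=\sigma$, with $\theta_*=1$ if there is none. Then $\theta_*-2\epsilon\le\theta\le\theta_*$.

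(b) For memristors in series ($R_{ref}=\infty$), put $c=(R_{on}+R_{int})/(R_{off}-R_{on})$. Theorem 1(a,b) holds with $\kappa=1$ and $\sigma_0=c$. For $\sigma\le\sigma_c$, $\theta$ is the smallest positive root of
$$c+1-\theta-2\sigma=\left(c+\tfrac12-2\sigma\right)e^{\theta/(2\sigma)}. \tag{9}$$

The remainder in (8) vanishes both at zero coupling and at infinite off/on ratio. In the latter limit, (6) and (8) give the complete solution:
$$\sigma=\theta^2-\tfrac23\kappa\theta^3\quad(\sigma\le\sigma_c),\qquad \sigma_c=1-\kappa\theta_c=\theta_c^2-\tfrac23\kappa\theta_c^3 .$$
The cubic term is the accumulated feedback of the memristors that are already on. It is absent from (3), and it explains why the simulations in [1] fall below the estimate at large voltage.

As an example, take the parameters of Fig. 5 of [1]: $R_{ref}=R_{int}=R_{on}=100$, $R_{off}=16000$ and $\alpha=\gamma=1$. Then $\epsilon=2/159$ and $\kappa=1/4$. Solving (6) and (8) at the extreme values of $\eta$ gives the rigorous bounds
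$$122.4<S_c<122.9,\qquad 0.044<\psi(\sigma_c)<0.052 .$$
At that voltage, (3) gives $\psi\approx0.13$, and it stays positive up to $S=160.5$.

### 3.3 General case: arbitrary networks

We now allow any $Z$ and sources of either sign. Define
$$E(p)=\tfrac12p^TZp-\sigma\cdot p .$$
Start from $t_0=0$ and $x_k(0)=w_k(0)^2$, and repeat the following steps.

1. Let $A_i=\{k:x_k(t_i)=0\}$. Let $p^i$ minimize $E$ among the vectors $p\ge0$ supported in $A_i$, and put $v^i=\sigma-Zp^i$.
2. For $t\ge t_i$ set
$$x_k(t)=\min\left\{1,\ v^i_k+\big(x_k(t_i)-v_k^i\big)e^{2(t-t_i)}\right\}. \tag{10}$$
3. Let $t_{i+1}$ be the first time at which a positive coordinate reaches 0. If there is none, stop and put $N=i$.

**Theorem 3.** The recursion stops after at most $2^n$ stages. For fixed $Z$, $\sigma$ and $w(0)$, the functions $w_k(t)^2$ converge to $x_k(t)$ as $\epsilon\to0$, uniformly on bounded time intervals.

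Moreover, for every $Z$ and $w(0)$ and almost every $\sigma\in\mathbb R^n$, there is an $\epsilon_0>0$ with the following property. For $\epsilon<\epsilon_0$, the circuit reaches in finite time, and never leaves, the binary state whose on memristors are exactly those with $p^N_k>0$.

Memristors may switch several times during this process. The answer is simpler when the circuit is a perfect $n$-bit memory, in the following sense.

**(M)** At every corner $w\in\{0,1\}^n$, we have $j_k>0$ if $w_k=0$ and $j_k<1$ if $w_k=1$.

Write $x_k=w_k(0)^2$, and solve the single convex program
$$q^*=\arg\min_{q\ge0}\,[E(q)+x\cdot q],\qquad m^*=x-\sigma+Zq^*. \tag{11}$$
Its optimality conditions are $q^*,m^*\ge0$ and $q_k^*m_k^*=0$. We predict that memristor $k$ ends on if $q^*_k>0$ and off if $m_k^*>0$. In the coordinates $x$, the predicted basins are polyhedral cones with common apex $\sigma$.

**Theorem 4.** Assume (M). For every $n$ and $\epsilon$, the prediction has the following accuracy.

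(a) The set $\mathcal F$ of memristors for which it fails satisfies
$$\sum_{k\in\mathcal F}\left[z(q_k^*)^2+(m_k^*)^2\right]\le4\epsilon^2n.$$

(b) For independent uniform initial memories, $\mathbb E|\mathcal F|/n\le4(\epsilon^2/z)^{1/5}$.

(c) Suppose that $Z$ has nonpositive off-diagonal entries and nonnegative row sums. Then the prediction is correct for every $k$ with $q_k^*>2\epsilon$ or $m_k^*>2\epsilon$.

Part (c) applies to the mean-field circuit with unequal sources, a case left open in [1]. There (M) holds if all $\sigma_k>0$ and $\max_k\sigma_k+\kappa\langle\sigma\rangle/(1-\kappa)<1+\epsilon$. The program (11) reduces to the scalar equation
$$y=\kappa\left\langle(\sigma_k+y-w_k(0)^2)_+\right\rangle . \tag{12}$$
Memristor $k$ ends on if $w_k(0)^2<\sigma_k+y-2\epsilon$, and off if $w_k(0)^2>\sigma_k+y+2\epsilon$.

## 4. Conclusions

For decay towards high resistance, the final state is controlled by the memristors that have already saturated. Accounting for them replaces the watershed estimate of [1] by an equation of state with error bounds, and it reveals a first-order transition at every nonzero coupling. At large off/on ratio, the same mechanism gives the map from initial to final state for arbitrary resistive multiports.

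Some cases remain open. At intermediate $\epsilon$ we have the exact relations (6) and (7) and the bounds (8), but no closed form for the whole curve. The threshold $\epsilon_0$ in Theorem 3 is not uniform in $n$, and the uniform bounds of Theorem 4 require (M). Finally, Theorems 3 and 4 assume that the memristors see a finite resistance matrix. They do not cover graphs in which Kirchhoff's current law constrains the memristor currents directly, such as the purely memristive graphs of [2].

# Supplementary Material

## A. Thermodynamic limit: proof of Theorem 1

### A.1 Equations for a general initial law

Let $F$ be a probability measure on $[0,1]$, and put $f(w)=w(w+\epsilon)$. For each label $a\in[0,1]$, let $w(t,a)$ start at $a$ and solve, with saturation,
$$\dot w=\frac{f(w)-v(t)}{\epsilon+w},\qquad v=\frac{\sigma}{1-\kappa g},\qquad g(t)=\int\frac{\epsilon\,F(da)}{\epsilon+w(t,a)}. \tag{13}$$
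The finite circuit is the case where $F$ is the empirical measure $F_n$ of the initial memories. We always have $\sigma\le v\le\sigma/(1-\kappa)$.

The right-hand sides are Lipschitz, and saturation never increases the distance between two solutions. Picard iteration on $v$ and Gronwall's inequality therefore give a unique solution. On bounded time intervals it depends continuously on $(a,\sigma,F)$, with the weak topology on $F$.

The function $w$ is nondecreasing in $a$. Raising $v$ lowers every $w$ and hence raises $g$. The Picard iterates are thus monotone in $\sigma$, so $v$ is nondecreasing and $w$ is nonincreasing in $\sigma$.

### A.2 Two possible outcomes

Since $v>0$, the state $w=0$ is absorbing.

Suppose that $v(t_0)>f(1)=1+\epsilon$ at some time. While this inequality lasts, every $w$ is nonincreasing, so $v$ is nondecreasing. Hence $v\ge v(t_0)$ from then on, and all labels reach 0 in finite time. We call this outcome *collapse* and set $\theta=1$.

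Otherwise $v\le1+\epsilon$ at all times, and $w=1$ is absorbing too. Two unabsorbed labels with $w>w'$ satisfy
$$\frac{d}{dt}(w-w')=(w-w')\left[1+\frac{v}{(\epsilon+w)(\epsilon+w')}\right]\ge w-w' .$$
So at most one label is never absorbed. There is therefore a threshold $\theta$ such that labels $a<\theta$ reach 0, and labels $a>\theta$ reach 1, in finite time.

For uniform $F$, define $\psi=1-\theta$. Without collapse, $g(t)\to1-\psi/(1+\epsilon)$. Letting $t\to\infty$ in $v\le1+\epsilon$ gives
$$\sigma\le\sigma_0+\kappa\psi. \tag{14}$$
We call $\sigma$ *stable* if there is no collapse, $\psi>0$, and (14) is strict.

### A.3 Perturbations

Collapse is an open condition on $(\sigma,F)$.

A label with $f(w)<\sigma$ at some time goes to 0, since $v\ge\sigma$. This is also an open condition, so $\theta$ is lower semicontinuous in $(\sigma,F)$.

For an upper bound, suppose that at time $T$ a set of labels of mass at least $\beta$ has $w\ge u$, where $0<u<1$ and
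$$\sigma<(1-\kappa)f(u)+\kappa\beta u^2. \tag{15}$$
While these labels stay above $u$,
$$v\le\frac{\sigma}{1-\kappa+\kappa\beta u/(\epsilon+u)}<f(u).$$
They therefore move upwards, at a speed bounded below, until they reach 1 and stay there. In particular there is no collapse.

Now let $\sigma$ be stable and $F$ uniform. At $u=1$ and $\beta=\psi$, (15) is the strict form of (14). It thus holds for some $u<1$ and $\beta<1-a$, where $a>\theta$ can be arbitrarily close to $\theta$. Label $a$ reaches 1 at a finite time $T$.

For all nearby $(\sigma',F')$, the labels in $[a,1]$ have mass at least $\beta$ and exceed $u$ at time $T$. So there is no collapse, and $\theta'\le a$. Hence $\theta$ is continuous in $(\sigma,F)$ at every stable point.

### A.4 The critical point

Take $F$ uniform. For $\sigma\le\sigma_0$ we have $v\le\sigma/(1-\kappa)\le1+\epsilon$, so there is no collapse. Also $v(0)<1+\epsilon$, because $g(0)<1$. Labels close to 1 therefore reach 1, and $\psi>0$. Thus all $\sigma\le\sigma_0$ are stable.

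The set of collapsing $\sigma$ is open and upward closed, and it contains every $\sigma>1+\epsilon$. It is therefore an interval $(\sigma_c,\infty)$. Stability of $\sigma_0$ gives $\sigma_c>\sigma_0$.

At $\sigma_c$ there is no collapse, so (14) holds and forces $\psi(\sigma_c)>0$. But $\sigma_c$ cannot be stable, since larger values collapse. Hence (14) is an equality there, which is (6).

Since $\psi$ is nonincreasing, every $\sigma<\sigma_c$ is stable, so $\psi$ is continuous on $(0,\sigma_c)$. Left continuity at $\sigma_c$ follows from the monotonicity and lower semicontinuity of $\theta$. This proves (b).

By the Glivenko–Cantelli theorem, the distribution function of $F_n$ converges uniformly to that of $F$, almost surely. For $\sigma<\sigma_c$, Section A.3 gives $\theta_n\to\theta$, and so $\psi_n\to1-\theta$. For $\sigma>\sigma_c$, the finite circuit collapses for all large $n$. This proves (a).

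### A.5 The threshold trajectory

Let $\sigma\le\sigma_c$, so that $0<\theta<1$. For all $t$,
$$\sigma\le f(w(t,\theta))\le\frac{\sigma}{1-\kappa}. \tag{16}$$
Indeed, if the first inequality failed, labels slightly above $\theta$ would go to 0. If the second failed, labels slightly below $\theta$ would go to 1.

For $\sigma<\sigma_0$, (16) shows that label $\theta$ never saturates. Integrating the derivative of $e^{-t}w$ gives
$$\theta=\int_0^\infty\frac{e^{-t}v(t)}{\epsilon+w(t,\theta)}\,dt .$$
As $\sigma\to0$, (16) gives $w(t,\theta)\to0$. For fixed $a$ we have $w(t,a)\to\min(1,ae^t)$, so $g(t)\to g_\infty+(g_0-g_\infty)e^{-t}$. By dominated convergence,
$$\frac\theta\sigma\to\frac1\epsilon\int_0^1\frac{ds}{1-\kappa g_\infty-\kappa(g_0-g_\infty)s},$$
which is (7). ∎

## B. Equation of state: proof of Theorem 2

### B.1 Finite $\epsilon$

Take $F$ uniform and $\sigma\le\sigma_c$. Since $wj=v-\epsilon j$, the sum rule (4) for label $a$ reads
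$$\epsilon\bar j(a)=\bar v-a^2+\bar\mu(a).$$
The functions $\bar j$ and $\bar w$ are continuous in $a$. By (4) and (5), so are $\bar\mu$ and $\bar\nu$.

Both boundaries are absorbing, so $\bar\mu=0$ for $a<\theta$ and $\bar\nu=0$ for $a>\theta$. Both therefore vanish at $\theta$. Writing $b=\bar j(\theta)$, we obtain
$$\bar v=\theta^2+\epsilon b,\qquad b=2\theta-\bar w(\theta)\in[0,2\theta].$$

Averaging (2) in time gives
$$\bar v=\sigma+\kappa\int_0^\theta(\bar v-a^2)\,da+\kappa\epsilon J,\qquad J=\int_\theta^1\bar j(a)\,da .$$
Since $\bar j$ is positive and nonincreasing, $0\le J\le(1-\theta)b$. With $P(\theta)=\theta^2-\frac23\kappa\theta^3$, eliminating $\bar v$ yields the exact identity
$$\sigma=P(\theta)+\epsilon\left[b-\kappa(\theta b+J)\right]. \tag{17}$$

Let $[w_-,w_+]\subset[0,1]$ be the interval allowed by (16). Then
$$f((1-\kappa)w_+)\le(1-\kappa)f(w_+)\le\sigma\le f(w_-),$$
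so the interval has length at most $\kappa$. It contains both $\theta$ and $\bar w(\theta)$, and hence $|b-\theta|\le\kappa$. Since $0\le\theta b+J\le b\le2$, (17) implies (8).

Identity (17) also gives
$$0\le\sigma-P(\theta)\le2\epsilon\theta(1-\kappa\theta).$$
The function $P$ is increasing on $[0,1]$, so the left inequality gives $\theta\le\theta_*$. Furthermore,
$$\sigma-P(\theta)\ge\int_\theta^{\theta_*}2s(1-\kappa s)\,ds\ge\theta(1-\kappa\theta)(\theta_*-\theta).$$
Hence $\theta_*-\theta\le2\epsilon$. This proves (a).

### B.2 Memristors in series

For $R_{ref}=\infty$ all memristors carry the same current, and
$$\dot w=w-j,\qquad j=\frac{\sigma}{c+\langle w\rangle}.$$
Sections A.1–A.4 apply with $v$ replaced by $j$ and $f(w)$ by $w$. The bounds on $v$ become $\sigma/(c+1)\le j\le\sigma/c$, and collapse means $j>1$. Inequality (14) becomes $\sigma\le c+\psi$, and (15) becomes $\sigma<cu+\beta u^2$.

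Let $\sigma\le\sigma_c$, so that $j\le1$. Put $Y(t)=\int_0^te^{-s}j(s)\,ds$, which is at most $1-e^{-t}$. Then $w(t,a)$ is $e^t(a-Y)$ truncated to $[0,1]$. Consequently $\theta=Y(\infty)$ and $\langle w\rangle=1-Y-\frac12e^{-t}$.

The quantity $M=c+\langle w\rangle$ satisfies
$$\dot M=e^{-t}\left(\frac12-\frac\sigma M\right)=\frac{\dot Y}{2\sigma}(M-2\sigma).$$
Integrating,
$$c+1-Y-2\sigma-\left(c+\tfrac12-2\sigma\right)e^{Y/(2\sigma)}=\tfrac12e^{-t}.$$
The right side is positive and tends to zero, while $Y$ increases from 0. So $Y(\infty)$ is the first positive zero of the left side. ∎

## C. Arbitrary networks: proof of Theorem 3

### C.1 The recursion

For $k\in A_i$, optimality of $p^i$ means $v_k^i\le0$ and $p_k^iv_k^i=0$. So coordinates with $p_k^i>0$ stay at zero throughout stage $i$.

A coordinate $l$ that arrives at zero has $v_l^i>0$, that is, $\partial_lE(p^i)<0$. The set $A_{i+1}$ contains $l$ and the support of $p^i$. Thus $E(p^{i+1})<E(p^i)$, no set $A_i$ recurs, and there are at most $2^n$ stages.

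The path (10), with $p=p^i$ in stage $i$, solves
$$\dot x=2(x-\sigma+Zp-\mu),\qquad 0\le x\le1,\quad p,\mu\ge0,\quad p_kx_k=\mu_k(1-x_k)=0. \tag{18}$$

The solution of (18) is unique. To see this, take two solutions that agree at some time, and let $A$ be their zero set at that time. For a short while afterwards, $p$ vanishes outside $A$ and $\mu$ vanishes on $A$.

Denote differences by $\delta$. Complementarity gives $\delta x\cdot\delta p\le0$, so
$$\frac{d}{dt}\left(\delta x_A^TZ_{AA}^{-1}\delta x_A\right)\le4\,\delta x_A^TZ_{AA}^{-1}\delta x_A .$$
Hence $\delta x_A=0$, and then $\delta p=0$. For $k\notin A$, we have $\delta x_k\,\delta\mu_k\ge0$, which gives $\frac{d}{dt}(\delta x_k)^2\le4(\delta x_k)^2$. So $\delta x_k=0$ as well.

### C.2 Convergence on bounded intervals

For the true circuit, put $x_k^\epsilon=w_k^2$ and $p^\epsilon=\epsilon j$. By (1), these satisfy the differential equation in (18) exactly.

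From $j^T(W+\epsilon Z)j=\sigma\cdot j$ we get $|p^\epsilon|\le|\sigma|/z$. Hence $Wj=\sigma-Zp^\epsilon$, the reaction $\mu^\epsilon$ and the derivative $\dot x^\epsilon$ are bounded uniformly in $\epsilon$. Along a subsequence, $x^\epsilon$ converges locally uniformly, and $p^\epsilon$ and $\mu^\epsilon$ converge weakly.

The limit satisfies the constraints in (18):

- Where $x_k>0$, the current $j_k$ stays bounded, so $p_k=0$.
- Where $x_k<1$, the reaction $\mu_k^\epsilon$ vanishes for small $\epsilon$.
- Integrating $p^\epsilon=\epsilon(w-\dot w+\nu^\epsilon-\mu^\epsilon)$ over any bounded interval shows that $p\ge0$.

By uniqueness, the whole family converges to (10).

### C.3 Capture by the final corner

Let $A$ be the support of $p^N$ and $B$ its complement. Call the outcome *regular* if $x_k(t_N)>v_k^N$ for all $k\in B$. In that case $v_k^N<1$ on $B$, and (10) reaches the corner $x_A=0$, $x_B=1$ at a finite time $T$. By C.2, $x^\epsilon(T)$ tends to this corner.

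We now follow the true circuit for $t\ge T$, and drop the superscript on $x^\epsilon$. We work in a small fixed neighborhood of the corner, where $p^\epsilon_B=O(\epsilon)$ and $\mu_A=0$. Write $p=p_A^N=Z_{AA}^{-1}\sigma_A$. All its entries are positive.

*Memristors in $A$.* Kirchhoff's law gives $(W_A+\epsilon Z_{AA})j_A=Z_{AA}(p+e)$ with $e=O(\epsilon)$. Therefore
$$W_Aj_A=\Pi(p+e),\qquad \Pi=\left(Z_{AA}^{-1}+\epsilon W_A^{-1}\right)^{-1},$$
where $\Pi$ is extended by continuity if some $w_k=0$.

Let $D=\mathrm{diag}\big(w_k/(\epsilon+w_k)\big)_{k\in A}$. Since $I\le Z_{AA}^{-1}\le I/z$, we have $zD\le\Pi\le D$. For small $\epsilon$, $e_k^2\le zp_k^2/4$, so $e^T\Pi e\le\frac14p^T\Pi p$. The Cauchy–Schwarz inequality then gives $p^T\Pi(p+e)\ge\frac z2p^TDp$.

Consequently $U=p\cdot x_A$ satisfies
$$\dot U\le\sum_{k\in A}p_kw_k\left(2w_k-\frac{zp_k}{\epsilon+w_k}\right)\le-\sum_{k\in A}p_kw_k\le-\sqrt{U\min_kp_k},$$
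provided that $\epsilon$ and the neighborhood are small enough.

*Memristors in $B$.* Put $X=x_B-Z_{BA}Z_{AA}^{-1}x_A$. The currents $p_A^\epsilon$ cancel from its derivative:
$$\dot X=2\left(X-v_B^N-\mu_B+O(\epsilon)\right).$$
In a small neighborhood, it follows that $\dot X_k\ge1-v_k^N>0$ whenever $x_k<1$.

There is a constant $C$, independent of $\epsilon$, such that $|X_k-x_k|\le CU\le CU(T)$. Compare time $t$ with the last earlier time at which $x_k=1$, or with $T$ if there is none. This gives $x_k(t)\ge x_k(T)-2CU(T)$.

For small $\epsilon$ the trajectory therefore never leaves the neighborhood. The function $U$ vanishes after a finite time. From then on $X=x_B$, so every memristor in $B$ reaches 1 and stays there.

### C.4 Almost every outcome is regular

Exclude the finitely many hyperplanes $\sigma_k=Z_{kA}Z_{AA}^{-1}\sigma_A$, where $A$ is any subset and $k\notin A$. Then $v_k^N\neq0$ on $B$. Since the recursion has stopped, an irregular outcome requires $x_k(t_N)=v_k^N>0$ for some $k$.

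Replace $\sigma$ by $\lambda\sigma$ with $\lambda>0$. For a given set $A_i$, this multiplies $v^i$ by $\lambda$. Put $s_i=e^{-2t_i}$.

Suppose that $l$ arrives at zero at time $t_{i+1}$. Let $o\le i$ be the last index with $x_l(t_o)\in\{0,1\}$, or $o=0$ if there is none. The minimum in (10) does not constrain $x_l$ after $t_o$, so
$$\frac{x_l(t_o)}{\lambda}\,s_o=\sum_{r=o}^{i}v_l^r\,(s_r-s_{r+1}),\qquad v_l^i>0. \tag{19}$$
Here $x_l(t_o)\in\{0,1,w_l(0)^2\}$. An irregular outcome gives the same equation with $i=N$, $l=k$ and $s_{N+1}=0$.

There are finitely many choices for the sets $A_i$ and for the data $l$, $o$ and $x_l(t_o)$ at each step. For each choice, solve (19) successively from $s_0=1$. By induction, every $s_i$ is a polynomial in $1/\lambda$ with constant term 1. So $s_{N+1}$ vanishes for only finitely many $\lambda$.

The irregular sources thus meet almost every ray in a finite set, and they have measure zero. ∎

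## D. A single quadratic program: proof of Theorem 4

### D.1 An exact complementarity relation

By Cramer's rule, $j_k=N_k/\Delta$ with $\Delta=\det(W+\epsilon Z)>0$. Both $N_k$ and $\Delta$ are affine in each memory separately, and $N_k$ does not depend on $w_k$. So (M) extends from the corners: $j_k>0$ on the whole cube, and $j_k<1$ on the face $w_k=1$. Both boundaries are absorbing.

Put $q=\epsilon\bar\nu$ and $m=\bar\mu$. Then $q_k>0$ exactly when memristor $k$ reaches 0, and $m_k>0$ exactly when it reaches 1. In particular $q_km_k=0$.

Let $b=\bar j-\bar\nu$. It is nonnegative, because $0\le\nu_k\le j_k$. By (5), $b_k\le2$. The sum rule (4) becomes
$$m=x-\sigma+Z(q+\epsilon b). \tag{20}$$
The true final state therefore solves the optimality conditions of (11), with the data shifted by $\epsilon Zb$.

Let $\delta q=q-q^*$ and $\delta m=m-m^*$. Then $\delta m-Z\delta q=\epsilon Zb$, and $\delta m\cdot\delta q\le0$. Taking the squared $Z^{-1}$-norm gives
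$$|\delta m|^2+z|\delta q|^2\le\delta m^TZ^{-1}\delta m+\delta q^TZ\delta q\le\epsilon^2b^TZb\le4\epsilon^2n .$$
A wrong prediction "on" has $q_k=0$, and a wrong prediction "off" has $m_k=0$. This proves (a).

### D.2 Random initial memories

Fix $k$. Let $q^\circ$ minimize $\mathcal E(q)=E(q)+x\cdot q$ over $q\ge0$ with $q_k=0$. Put $\tau_k=\sigma_k-(Zq^\circ)_k$, which does not depend on $x_k$.

If $x_k\ge\tau_k$, then $q^*=q^\circ$ and $m_k^*=x_k-\tau_k$.

Otherwise let $d=\tau_k-x_k>0$. Raising the $k$th coordinate of $q^\circ$ by $d$ lowers $\mathcal E$ by at least $d^2/2$, since $Z_{kk}\le1$. On the other hand, convexity and the optimality of $q^\circ$ give $\mathcal E(q^*)\ge\mathcal E(q^\circ)-d\,q_k^*$. So $q_k^*\ge d/2$.

In both cases,
$$z(q_k^*)^2+(m_k^*)^2\ge\frac z4(x_k-\tau_k)^2.$$
By (a), at most $16\epsilon^2n/(z\delta^2)$ wrong predictions have $|x_k-\tau_k|>\delta$. For uniform $w_k(0)$, the event $|x_k-\tau_k|\le\delta$ has probability at most $\sqrt{2\delta}$. Choosing $\delta=4(\epsilon^2/z)^{2/5}$ proves (b).

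### D.3 Nonpositive couplings

We use the following maximum principle: if $(Zh)_k\le0$ wherever $h_k>0$, then $h\le0$. Indeed, the signs of the off-diagonal entries give $0\ge h_+^TZh\ge h_+^TZh_+$.

Put $d=q+\epsilon b-q^*$, so that $Zd=m-m^*$ by (20).

- Where $d_k<0$, we have $q_k^*>0$ and $m_k^*=0$, so $(Zd)_k\ge0$.
- Where $d_k>2\epsilon$, we have $q_k>0$ and $m_k=0$, so $(Zd)_k\le0$.

Apply the maximum principle to $-d$ and to $d-2\epsilon\mathbf 1$, using $Z\mathbf 1\ge0$. This gives $0\le d_k\le2\epsilon$. Hence
$$q_k\ge q_k^*-2\epsilon,\qquad m_k\ge m_k^*-2\epsilon\sum_{l\ne k}|Z_{kl}|\ge m_k^*-2\epsilon ,$$
which proves (c). ∎

For $Z=I-\kappa\mathcal J/n$, put $y=\kappa\langle q^*\rangle$. The optimality conditions read $q_k^*=(\sigma_k+y-x_k)_+$ and $m_k^*=(x_k-\sigma_k-y)_+$, which give (12). For positive sources, Kirchhoff's law gives
$$0<(\epsilon+w_k)j_k\le\sigma_k+\frac{\kappa\langle\sigma\rangle}{1-\kappa},$$
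and this yields the sufficient condition for (M) stated in Section 3.3.
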